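\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Que}[subsection]{Question}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Spec}{\mathrm{Spec}\,}

\begin{document}

\begin{center}
{\bf Linearization of symplectic torus actions of complexity one on affine space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Let $\omega$ be the standard symplectic form on $\C^{2n}$. We prove that every effective algebraic action on $(\C^{2n},\omega)$ of a torus of dimension $n-1$, or of a finite extension of such a torus, becomes linear after a polynomial symplectic change of coordinates. In particular, every symplectic $\C^*$-action on $\C^4$ is linearizable. We deduce that every positive dimensional reductive group of polynomial symplectomorphisms of $\C^4$ is conjugate to a subgroup of $Sp(4,\C)$.
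\end{abstract}

\begin{center}
{\bf Introduction}.
\end{center}

The linearization problem asks whether an algebraic action of a reductive group on $\C^N$ is linear in suitable polynomial coordinates (cf. \cite{Kr}). Bia{\l}ynicki-Birula \cite{BB} proved this for effective actions of tori of dimension at least $N-1$, and Kaliman, Koras, Makar-Limanov and Russell \cite{KKMR} proved it for $\C^*$-actions on $\C^3$. On $\C^4$, the results of Panyushev \cite{Pa} and Popov \cite{Po} cover all connected reductive groups except the tori of dimension one and two, while Schwarz \cite{Sch} found non-linearizable actions of $O(2,\C)$. The counterexample to cancellation in the preprint \cite{Op} yields a non-linearizable $\C^*$-action on $\C^5$.

This article is about the symplectic form of the problem. Let $\omega$ be the standard symplectic form on $\C^{2n}$, $n\ge 2$. We call an algebraic action on $(\C^{2n},\omega)$ {\em symplectically linearizable} if a polynomial automorphism preserving $\omega$ conjugates it to a linear action. A torus which acts effectively on $(\C^{2n},\omega)$ has dimension $r\le n$, and $n-r$ is called the {\em complexity} of the action. Elishev, Kanel-Belov, Razavinia, Yu and Zhang conjectured that actions of complexity zero are linearizable [\cite{EKRYZ}, Conjecture 1.9]. Our main result contains this statement and settles complexity one as well.
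\vspace{0.2cm}

{\bf Theorem \ref{main}.} {\em Let a reductive group $G$ act effectively on $(\C^{2n},\omega)$. Assume that $G$ has rank $n$, or that its identity component is a torus of dimension $n-1$. Then the action is symplectically linearizable.}
\vspace{0.2cm}

The quotient of $\C^{2n}$ by a torus of complexity one has dimension $n+1\ge 3$, so the theorems on tori quoted above do not apply. In dimension four we get a complete answer for infinite groups.
\vspace{0.2cm}

{\bf Theorem \ref{four}.} {\em Every effective action of a reductive group of positive dimension on $(\C^4,\omega)$ is symplectically linearizable.}
\vspace{0.2cm}

Let us explain the proof. The Poisson bracket lowers the degree of polynomials by two. Hence, for a semi-invariant $u$ of the torus $T$, the derivation $D_u=u^{-1}\{u,\cdot\}$ lowers degrees, and it is locally nilpotent on any space of polynomials which it preserves. In complexity zero this observation quickly gives the result (Proposition \ref{rankn}).

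In complexity one, $D_u$ has poles, and we have to find a space of polynomials on which it acts. The reduction at the generic value of the moment map is an affine symplectic surface $S$. In \S 2 we use the hyperplane at infinity of $\C^{2n}$ to construct a completion of $S$ along whose boundary all the $D_u$ are logarithmic. The minimal model program then shows that $S$ is a filtered deformation of a Klein singularity or has an $\mathbf{A}^1$-fibration over an affine curve. The types $D$ and $E$ are excluded in \S 3. In \S 4 and \S 5 we find, in each of the remaining cases, one more Hamiltonian with periodic flow. It enlarges $T$ to a torus of complexity zero.

Several of the techniques have earlier sources. Valuations compatible with a Poisson bracket are studied in \cite{HTWZ}. The argument with polar parts in Proposition \ref{completion} is of the kind used by Wahl \cite{Wa}. In \S 3 we identify two normal families of symplectic varieties in codimension one and then restrict to the central fiber, as Namikawa does in [\cite{Na}, Theorem 5.5, Corollary 5.6]. For the minimal model program we refer to \cite{K-M}.

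\section{}
Put $X=\C^{2n}$ and $R=\C[x_1,\dots,x_{2n}]$, and let $L$ be the fraction field of $R$. In this section we introduce the derivations $D_u$ and treat groups of rank $n$.

Extend the total degree to $L$. For $u,u'\in L^*$ put $\langle u,u'\rangle=\{u,u'\}/uu'$. This pairing takes products in either variable to sums. Since the brackets $\{x_i,x_j\}$ are constant,
\begin{equation}\label{deg}
\deg\langle u,u'\rangle\le -2.
\end{equation}
In particular, $\langle u,u'\rangle=0$ whenever it is a polynomial.

Let $T=(\C^*)^r$ act effectively on $(X,\omega)$, and let $R=\oplus_{\lambda\in\Z^r}R_\lambda$ be the weight decomposition. There is a fixed point $o$, since $X$ has Euler characteristic $1$. The cotangent space at $o$ is a faithful symplectic $T$-module. Hence $r\le n$ and every $R_\lambda$ is nonzero. It follows that $K:=L^T$ is the fraction field of $R_0$. Let $H\subset L^*$ be the group of semi-invariants. Note that the prime factors of a semi-invariant are semi-invariant, and that a semi-invariant polynomial of nonzero weight vanishes at $o$.

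Let $t=(t_1,\dots,t_r):X\to\C^r$ be the moment map with $t(o)=0$. Thus $t_i\in R_0$, and $\{u,t_i\}=\lambda_iu$ for $u$ of weight $\lambda$. Put
$$k=\C(t),\qquad A=k\otimes_{\C[t]}R_0,\qquad \partial_i=\partial/\partial t_i,\qquad \partial_\lambda=\textstyle\sum\lambda_i\partial_i.$$
The bracket on $K$ is $k$-bilinear. For $u\in H$ of weight $\lambda$ we define
$$D_u:K\to K,\qquad D_uf=\{u,f\}/u.$$
This is a derivation of the product and of the bracket, and it extends $\partial_\lambda$. We have $D_{uu'}=D_u+D_{u'}$, and $D_u=0$ for $u\in k^*$. By the Jacobi identity,
\begin{equation}\label{curv}
[D_u,D_{u'}]=\{\langle u,u'\rangle,\cdot\}.
\end{equation}

A prime element of $R$ is called {\em vertical} if it divides a nonzero element of $\C[t]$.

\begin{Lem}\label{vert}
Let $q\in R$ be a prime factor of an irreducible $\pi\in\C[t]$, and let $u\in H$.

(1) The restriction of $\ord_q$ to $k$ is $\ord_\pi$. In particular, $k\cap R=\C[t]$.

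(2) $D_u$ preserves the ring $\{f\in K\mid \ord_qf\ge0\}$.

(3) If $f\in R_0$ and $D_uf\in A$, then $D_uf\in R_0$ and $\deg D_uf\le\deg f-2$.
\end{Lem}

{\em Proof}. (1): The fixed locus of a nontrivial subgroup of $T$ is a symplectic submanifold, so it has codimension at least $2$. Hence $T$ acts freely at a general point of $\{q=0\}$, and the moment map is smooth there.

(2): By (1) we can multiply $u$ by a power of $\pi$ so that $\ord_qu=0$. This does not change $D_u$.

(3): An element of $A$ can have poles on $X$ only along vertical primes. Now use (2) and the inequality \eqref{deg}. $\square$

\begin{Lem}\label{flat}
Let $M$ be a $\C[t]$-module with commuting locally nilpotent $\C$-linear operators $\nabla_1,\dots,\nabla_r$ such that $\nabla_i(gm)=(\partial_ig)m+g\nabla_im$. Then $M=\C[t]\otimes_{\C}M^\nabla$, where $M^\nabla$ is their common kernel.
\end{Lem}

{\em Proof}. This is Taylor's formula. The projection onto $M^\nabla$ is $\sum_\alpha(-t)^\alpha\nabla^\alpha/\alpha!$. $\square$

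\begin{Cor}\label{closed}
$k$ is algebraically closed in $L$.
\end{Cor}

{\em Proof}. Let $k_1$ be the algebraic closure of $k$ in $L$. It is contained in $A$, because $T$ is connected and $A$ is normal. The derivation $D_u$ restricts to the unique extension of $\partial_\lambda$ to $k_1$. By the two lemmas, the $\C[t]$-module $k_1\cap R_0$ is generated by algebraic functions killed by all $\partial_i$, that is, by constants. $\square$

\begin{Prop}\label{rankn}
An effective action of a reductive group $G$ of rank $n$ on $(X,\omega)$ is symplectically linearizable.
\end{Prop}

{\em Proof}. Let $T$ be a maximal torus. By Corollary \ref{closed}, $K=k$ and $R_0=\C[t]$. Since $R_\lambda R_{-\lambda}\subset\C[t]$, every semi-invariant prime is vertical. For $0\ne u\in R_\lambda$, the module $R_\lambda$ therefore consists of the $gu$, $g\in k$, with $\ord_q(gu)\ge0$ for all vertical $q$. So it is free of rank one over $\C[t]$. An element generates it exactly when it has no nonconstant factor of weight $0$.

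We may assume that the weights at $o$ are $\pm e_1,\dots,\pm e_n$, where $e_i$ is the standard basis of $\Z^n$. Let $z_i$ and $w_i$ generate $R_{e_i}$ and $R_{-e_i}$. Their differentials at $o$ are nonzero, and all their prime factors vanish at $o$. Hence they are prime. It follows that $z_iw_i$ is irreducible in $\C[t]$, and that $R_\lambda$ is generated by the monomial $m_\lambda$ of weight $\lambda$ which contains no product $z_iw_i$. For $i\ne j$, the pairing of $z_j$ or $w_j$ with $z_i$ or $w_i$ thus lies in $\C[t]$, so it is zero. Then $\partial_j(z_iw_i)=0$, and after scaling $z_iw_i=t_i$. Therefore $\{z_i,w_i\}=D_{z_i}t_i=1$, and $z,w$ are Darboux coordinates which generate $R$.

Up to scalars, the $z_i$ and $w_i$ are the only semi-invariant primes of nonzero weight. Hence the normalizer of $T$ acts linearly. It remains to treat the root subgroups. Let $\alpha$ be a root, and let $gm_\alpha$ and $g'm_{-\alpha}$, with $g,g'\in\C[t]$, be Hamiltonians of the root vectors. The derivation $\{gm_\alpha,\cdot\}$ is locally nilpotent and kills $gm_\alpha$, so it kills the factor $g$. Thus $\partial_\alpha g=0$, and similarly $\partial_\alpha g'=0$. Now
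$$h:=\{gm_\alpha,g'm_{-\alpha}\}=gg'\,\partial_\alpha\big(\textstyle\prod t_i^{|\alpha_i|}\big)$$
is a Hamiltonian of the coroot. It has degree one in $t$, and $\partial_\alpha h\ne0$. Hence $gg'$ is constant and $\sum|\alpha_i|=2$. So $gm_\alpha$ is quadratic, and its flow is linear. $\square$

\section{}
From now until Theorem \ref{main}, $G$ is a group acting effectively on $(X,\omega)$ whose identity component is a torus $T$ of dimension $r=n-1$. In this section we study the generic reduction $S$ at infinity. The result is Proposition \ref{cases}, which divides the problem into two cases.

\begin{Lem}\label{fibers}
The map $\Spec R_0\to\C^r$ is flat. Its fibers are normal surfaces with at most Klein singularities of type $A$, and the bracket is nondegenerate on their smooth loci.
\end{Lem}

{\em Proof}. Consider a closed orbit with stabilizer $T'$. By the symplectic slice theorem \cite{Lo}, it has a saturated analytic neighborhood isomorphic to one in $T\times^{T'}((\mathfrak{t}')^\perp\times V)$, where $V$ is a symplectic $T'$-module. Up to a constant, the moment map is the product of the identity of $(\mathfrak{t}')^\perp$ and the moment map of $V$. Here $V$ is faithful, of dimension $2s$ with $s=\dim T'+1$. So $T'$ is the kernel of a nontrivial character $l=(l_1,\dots,l_s)$ of a maximal torus of $Sp(V)$, and we may assume $l_j\ge0$. The quotient $V/\!/T'$ is the hypersurface $\xi\eta=\prod\tau_j^{l_j}$, where the $\tau_j$ are the products of dual coordinates. The fibers are obtained by restricting $\tau$ to lines parallel to $l$. They have the form $\xi\eta=g(\zeta)$ with $g\ne0$, and carry the Jacobian bracket. $\square$
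\vspace{0.2cm}

Let $\bar k$ be an algebraic closure of $k$, and let $\bar A$, $\bar K$, $\bar L$ be the base changes of $A$, $K$, $L$. They are domains by Corollary \ref{closed}. The bracket extends uniquely to $\bar L$, and we define $D_u$ for $u\in\bar H:=\bar K^*H$ as before. Put $S=\Spec\bar A$, and define its symplectic form $\omega_S$ by $df\wedge dg=\{f,g\}\omega_S$.

Outside finitely many points of $S$, the geometric generic fiber of $t$ is a $T$-torsor over $S$. Hence each $u\in\bar H$ has a divisor $\dv(u)$ on $S$. The derivation $D_u$ is regular outside $\dv(u)$, and $\langle u,u'\rangle$ is regular outside $\dv(u)\cup\dv(u')$. Along a component $\{g=0\}$ of $\dv(u)$ of multiplicity $m$, the polar part of $D_uf$ is $m\{g,f\}/g$. This shows:

\begin{Lem}\label{tangent}
If $f\in\bar A$ and the vector field $\{f,\cdot\}$ is tangent to every component of $\dv(u)$, then $D_uf\in\bar A$. $\square$
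\end{Lem}

For a divisorial valuation $v$ of $\bar K/\bar k$ put
$$a(v):=-\ord_v(\omega_S)-1=\min_{f,g\in\bar K^*}v(\langle f,g\rangle).$$
We say that $v$ is {\em good} if $a(v)>0$ and $v(\langle u,u'\rangle)\ge0$ for all $u,u'\in\bar H$. Then $v(D_uf)\ge v(f)$ for all $f\in\bar K$. A good valuation has no center on $S$, since $S$ has canonical singularities.

\begin{Prop}\label{W}
There is a finite set $W$ of good valuations such that every $f\in\bar A$ with $v(f)\ge0$ for all $v\in W$ lies in $\bar k$.
\end{Prop}

{\em Proof}. Take the closure of the geometric generic fiber of $t$ in $\mathbf{P}^{2n}_{\bar k}$ and normalize it. Its function field is $\bar L$. Let $O$ be the local ring of a prime divisor at infinity. We may assume that $x_1$ has the largest pole among the $x_i$. Then $h=1/x_1$ lies in the maximal ideal, and $y_i=x_i/x_1\in O$. As the normalization is finite, the residue field of $O$ is finite over the field generated by $\bar k$ and the $y_i$. Hence the $O$-module of logarithmic differentials over $\C$, which contains $dg/g$ for all $g\in\bar L^*$, is generated by $dh/h$, the $dy_i$ and the $dt_j$.

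Let $\Omega'$ be the submodule generated by $dh/h$ and the $dy_i$, and let $\Pi$ be the Poisson bivector. Since the $\{x_i,x_j\}$ are constant, $\Pi(\Omega',\Omega')\subset h^2O$. For $u,u'\in\bar H$ of weights $\lambda,\lambda'$ write
$$du/u=\beta+\textstyle\sum c_jdt_j,\qquad du'/u'=\beta'+\sum c'_jdt_j$$
with $\beta,\beta'\in\Omega'$ and $c_j,c'_j\in O$. Then
$$\langle u,u'\rangle-\textstyle\sum\lambda_jc'_j+\sum\lambda'_jc_j=\Pi(\beta,\beta')\in h^2O.$$
So $\langle u,u'\rangle\in O$, and $\langle f,g\rangle\in h^2O$ for $f,g\in\bar K^*$. In particular, the restriction of the valuation to $\bar K$ is nontrivial. It is therefore a multiple of a divisorial valuation, which is good. Let $W$ be the set of valuations so obtained. A function as in the statement is regular on our normal projective variety, so it is constant. $\square$
\vspace{0.2cm}

Let $\Gamma$ be the group of automorphisms of $\bar L$ which extend elements of $G$. It contains the Galois group of $\bar k/k$. It acts on $\bar A$ and permutes the good valuations, with finite orbits because $G/T$ is finite. We enlarge $W$ so that it is $\Gamma$-stable.

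By a {\em completion} we mean a $\Gamma$-equivariant normal projective compactification $Y$ of $S$, with reduced boundary $\Delta$, such that $(Y,\Delta)$ is dlt. Then $Y$ is $\mathbf{Q}$-factorial. The components of $\Delta$ are smooth and meet transversally at smooth points of $Y$. At any other point of $\Delta$, the pair is locally the quotient of a smooth pair by a cyclic group acting freely outside one point [\cite{K-M}, Theorem 4.15]. Since $S$ is affine, $\Delta$ is connected and supports an ample divisor. We identify its components with their valuations, so that
\begin{equation}\label{can}
K_Y+\Delta=-\sum_{E\subset\Delta}a(E)E.
\end{equation}
If a $\Gamma$-orbit of components is negative definite and $K_Y+\Delta$ is negative on it, then it can be contracted [\cite{K-M}, Theorem 3.7]. The result is again a completion, since discrepancies over the new points increase.

\begin{Prop}\label{completion}
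There is a completion all of whose boundary components are good.
\end{Prop}

{\em Proof}. Start with a completion which is smooth along $\Delta$ and in which all members of $W$ appear. Let $\Delta'$ be the union of the other components. We claim that $\Delta'$ is negative definite. If not, it supports an effective divisor $N\ne0$ such that either $N^2>0$, or $N\cdot E=0$ for all $E\subset\Delta'$. In the second case $N$ meets a member of $W$, because $\Delta$ supports an ample divisor. Then $K_Y\cdot N<0$ by \eqref{can}. In both cases $h^0(mN)$ is unbounded by Riemann-Roch. This contradicts Proposition \ref{W}.

By contracting orbits in $\Delta'$ we reach a completion with $(K_Y+\Delta)\cdot E\ge0$ for all $E\subset\Delta'$. By \eqref{can}, the divisor $\sum_{E\subset\Delta'}a(E)E$ has degree $\le0$ on each component of $\Delta'$, and degree $<0$ on those which meet a member of $W$. Every connected component of $\Delta'$ contains such a curve. Negative definiteness now gives $a(E)>0$ for all $E\subset\Delta'$.

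We regard $Y$ as an orbifold near $\Delta$, and put $\mathcal{V}=\Theta_Y(-\log\Delta)$. By additivity it is enough to check goodness for $u,u'$ of sufficiently divisible weights. For such a weight $\lambda$ and a point of $\Delta$, there is $u\in\bar H$ of weight $\lambda$ such that the closure of $\dv(u)$ misses the point. Take coordinates $s_1,s_2$ on an \'etale orbifold chart, adapted to $\Delta$, and let $\partial$ be the extension of $\partial_\lambda$ which kills them. Then $D_u-\partial$ is a vector field with poles only along $\Delta$. Another choice of coordinates changes it by a section of $\mathcal{V}$. Another choice of $u$ changes it by $f^{-1}\{f,\cdot\}$, where $f$ is a unit outside $\Delta$. This is also a section of $\mathcal{V}$, because all $a(E)$ are positive. So the polar parts define a global section of $\mathcal{V}(*\Delta)/\mathcal{V}$.

The polar divisor $Z$ of this section is supported on $\Delta'$, since the members of $W$ are good. If $Z\ne0$, then $Z\cdot E<0$ for some component $E$ of $Z$. The leading coefficient along $E$ is a nonzero section of $\mathcal{V}(Z)|_E$. But this bundle is an extension of orbifold line bundles of degrees
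$$Z\cdot E\qquad\mbox{and}\qquad Z\cdot E-(K_Y+\Delta)\cdot E,$$
and both are negative. Hence $Z=0$, and the $D_u$ are logarithmic along $\Delta$.

It follows that, for $u,u'$ chosen locally as above, the polar part of $\langle u,u'\rangle$ does not depend on the choices. The same argument with $\mathcal{O}_Y$ in place of $\mathcal{V}$ shows that it vanishes. Thus every component is good. $\square$
\vspace{0.2cm}

Given a good valuation $v$, we write $F_m\bar A=\{f\in\bar A\mid v(f)\ge-m\}$, and similarly $F_mA$ and $F_mR_0$. We count the affine plane as the Klein singularity of type $A_0$.

\begin{Prop}\label{cases}
There is a $\Gamma$-invariant good valuation $v$ with one of the following properties.

(I) $v$ is the only boundary component of a completion. The ring $\gr\,\bar A$ is a positively graded Klein singularity, on which $\omega_S$ induces a symplectic form of weight $a(v)$.

(II) $F_0A$ is the coordinate ring of a smooth affine curve over $k$. If $\kappa$ is its fraction field, then $A\otimes_{F_0A}\kappa$ is a polynomial ring $\kappa[\eta]$, and $v=-\deg_\eta$.
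\end{Prop}

{\em Proof}. Take a completion as in Proposition \ref{completion}. Every monomial divisorial valuation at a node of $\Delta$ is good. Indeed, $a$ is linear in the weights of the valuation. If the divisors of $u,u'$ miss the node, then $\langle u,u'\rangle$ is regular there, and $D_u$ preserves the local ring and the ideals of both branches. So $D_u$ preserves all monomial ideals.

Blow up every node once. Then distinct components in the same $\Gamma$-orbit are disjoint. By adjunction, a component $E$ with $(K_Y+\Delta)\cdot E<0$ contains at most one node. As long as there is such a component with $E^2<0$, we contract its orbit. This creates no new nodes. By \eqref{can}, $K_Y+\Delta$ is negative on an ample divisor supported on $\Delta$. So we end with a component $E$ such that $(K_Y+\Delta)\cdot E<0$ and $E^2\ge0$.

Suppose that $\Delta=E$, and let $v$ be its valuation. Then $\Delta$ is ample and $-K_Y=(a(v)+1)\Delta$. By Kawamata-Viehweg vanishing, $H^1(Y,\mathcal{O}(m\Delta))=0$ for $m\ge0$. Hence $\gr\,\bar A$ is the section ring of the orbifold normal bundle of $\Delta$, and it is normal. Outside the vertex its spectrum is smooth, and the leading term of $\omega_S$ is a nowhere vanishing $2$-form of weight $a(v)>0$. So the vertex is a rational Gorenstein point \cite{Wat}. This is case (I).

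Otherwise $E$ contains exactly one node, where it meets a component $E'$. If $E^2=0$, put $v=E'$. If $E^2>0$, let $v$ be the monomial valuation at the node whose weights on the equations of $E$ and $E'$ have ratio $E^2$, and extract it by a weighted blow-up. In both cases we now have $E^2=0$ and $(K_Y+\Delta)\cdot E<0$, and the only other component meeting $E$ is $v$. By Riemann-Roch a multiple of $E$ is a fiber of a fibration over a curve. A general fiber has negative degree on $K_Y+\Delta$, so it is a $\mathbf{P}^1$ meeting $\Delta$ once, on $v$. Since $S$ omits the fiber $E$, we get an $\mathbf{A}^1$-fibration of $S$ over an affine curve.

If originally $E^2>0$, then $E$ is $\Gamma$-stable by the Hodge index theorem, and so is $v$. If originally $E^2=0$, all conjugates of $E$ support fibers of the same fibration, and $v$ is its only horizontal boundary component. So $v$ is $\Gamma$-invariant in this case too. The fibration therefore descends to $k$. Forms of $\mathbf{A}^1$ are trivial in characteristic zero, and we obtain case (II). $\square$

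\section{}
In this section we show that only type $A$ occurs in case (I). If the type were $D$ or $E$, we would be able to identify the whole family $\Spec R_0\to\C^r$, and its central fiber would contradict Lemma \ref{fibers}.

Let $\Phi(y_1,y_2,y_3)$ be a weighted homogeneous equation of type $D$ or $E$. Write $d_i=\deg y_i$, $d=\deg\Phi$ and $a=\sum d_i-d>0$. Let $m_j$ be a monomial basis of the Jacobian ring. Then $b_j:=d-\deg m_j>0$. For a vector $c=(c_j)$ over an extension field of $\C$, let $B_c$ be the filtered coordinate ring of the surface $\Phi+\sum c_jm_j=0$, and let $\omega_c$ be its residue form.

\begin{Lem}\label{rigid}
Suppose that $B_c$ has a nonzero derivation $\theta$, linear over the ground field, which preserves the filtration. Then $c=0$ and $L_\theta\omega_c\ne0$.
\end{Lem}

{\em Proof}. The ring $\gr B_c=B_0$ is the ring of invariants of an irreducible finite subgroup of $SL(2)$. The leading term of $\theta$ lifts to an invariant vector field on the plane with constant or linear coefficients. By Schur's lemma it is a nonzero multiple of the Euler field. Since $a\neq0$, we get $L_\theta\omega_c\ne0$. Moreover $\theta$ is diagonalizable, and its eigenspaces give an isomorphism $B_c\cong B_0$. Only the central fiber of the semiuniversal deformation of a Klein singularity contains a singularity of the same type. Hence $c=0$. $\square$

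\begin{Prop}\label{DE}
In case (I), $\gr\,\bar A$ is of type $A$.
\end{Prop}

{\em Proof}. Suppose that it is of type $D$ or $E$. Lift its three generators to $\bar A$, and remove the lower terms of the relation which lie in the Jacobian ideal. For a finite extension $k'$ of $k$ we get a filtered isomorphism $A\otimes_kk'=B_c$. The ratio $\omega_S/\omega_c$ is a unit, hence a constant. After enlarging $k'$ and rescaling the $y_i$, we may assume that $\omega_S=\omega_c$ and that each $c_j$ is a $b_j$-th power in $k'$.

Let $\mathcal{O}$ be the integral closure of $\C[t]$ in $k'$. By Lemma \ref{fibers}, $R'_0:=R_0\otimes_{\C[t]}\mathcal{O}$ is a normal domain. We claim that $c_j\in\mathcal{O}$ and
\begin{equation}\label{family}
R'_0=\mathcal{O}[y_1,y_2,y_3]/(\Phi+\textstyle\sum c_jm_j).
\end{equation}

Let $O$ be the localization of $\mathcal{O}$ at a prime of height one, with uniformizer $s$. It lies over an irreducible $\pi\in\C[t]$, with ramification index $e$. Choose $i$ with $\partial_i\pi\ne0$. Then $\delta=s^{e-1}\partial_i$ preserves $O$, and $\delta(s)$ is a unit. We consider those $u\in\bar H$ which are defined over $k'$ and have weight $Ne_i$ with $N>0$, and we put $\delta_u=s^{e-1}D_u/N$. This derivation extends $\delta$ and preserves $\omega_S$.

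Let $\rho\ge0$ be the least integer such that all $c'_j=s^{\rho b_j}c_j$ lie in $O$. If $\rho>0$, one of them is a unit. The coordinates $s^{\rho d_l}y_l$ satisfy the equation with coefficients $c'$, and $\omega_{c'}=s^{\rho a}\omega_S$. Let $\mathcal{Y}\subset\mathbf{P}(1,d_1,d_2,d_3)_O$ be the projective closure of this hypersurface, $\mathcal{D}$ its divisor at infinity, and $Y_0$ its closed fiber. The fiber $Y_0$ is integral and normal. Along $\mathcal{D}$, the scheme $\mathcal{Y}$ has quotient singularities.

The difference of two derivations $\delta_u$ is a constant multiple of $s^{e-1}f^{-1}\{f,\cdot\}$ for a rational function $f$ on $\mathcal{Y}$. It is regular along $Y_0$, because we can multiply $f$ by a power of $s$ to make it a unit there. Hence the order $m\ge0$ of the pole of $\delta_u$ along $Y_0$ does not depend on $u$. At any point where $\mathcal{Y}$ is $\mathbf{Q}$-factorial, we can choose $u$ so that the closure of $\dv(u)$ misses the point. Then $s^m\delta_u$ is regular and tangent to $\mathcal{D}$ near that point. Indeed, this holds in codimension one, along $\mathcal{D}$ because $v$ is good.

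Suppose that $m>0$. Then $s^m\delta_u$ induces a nonzero vector field $\theta$ on $Y_0$, independent of $u$. The scheme $\mathcal{Y}$ is regular at the generic point of every curve in $Y_0$. So $\theta$ is regular and tangent to the boundary, that is, it preserves the filtration. By Lemma \ref{rigid}, $c'\equiv0$ modulo $s$, and hence $\rho=0$. But then $\theta$ preserves the symplectic form, contrary to the same lemma. Therefore $m=0$. It follows that
$$L_{\delta_u}\omega_{c'}=\rho a\,\frac{\delta(s)}{s}\,\omega_{c'}$$
is regular along $Y_0$. So $\rho=0$ and $c_j\in O$.

Now let $\nu$ be the valuation of a height one prime of $R'_0$ lying over $s$. Such primes exist by Lemma \ref{vert}, (1), and $\nu(s)=1$ by Lemma \ref{fibers}. Since $R_0=K\cap R$, the restriction of $\nu$ to $K$ comes from a vertical prime of $R$. By Lemma \ref{vert}, (2), $\delta_u$ preserves the valuation ring of $\nu$ when $u\in H$. It does so for all our $u$, by the above description of the differences. As $\delta(s)$ is a unit, we get $\nu(\delta_uf/f)=-1$ whenever $\nu(f)\ne0$.

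Suppose that the center of $\nu$ on $\mathcal{Y}$ lies in $\mathcal{D}$. Let $f$ be a local equation of a Cartier multiple of $\mathcal{D}$, and choose $u$ whose divisor misses the center. Then $\nu(f)>0$ and $\delta_uf/f$ is regular, a contradiction. So the center lies in $\mathcal{Y}-\mathcal{D}$. The form $\omega_S$ generates the relative canonical sheaf both on $\mathcal{Y}-\mathcal{D}$ and at $\nu$, and $\nu(s)=1$. Hence $\nu$ has discrepancy $-1$ for the pair $(\mathcal{Y},Y_0)$. But $Y_0-\mathcal{D}$ has only Klein singularities, so the pair is plt there by inversion of adjunction [\cite{K-M}, Theorem 5.50]. Thus $\nu$ is the valuation of $Y_0$. The two sides of \eqref{family} are therefore normal domains with the same localizations in height one, and the claim follows.

Restricting \eqref{family} to a point above $t=0$, we find that the Poisson algebra $R_0/(t)$ is some $B_c$ over $\C$. Average the field $\frac12\sum x_i\partial/\partial x_i$ over $T$. We obtain a $T$-invariant polynomial vector field $\theta$ with $L_\theta\omega=\omega$. Then $\theta t_i-t_i$ is constant, and it is zero because $t_i$ and $dt_i$ vanish at $o$. So $\theta$ induces a derivation of $B_c$ with $L_\theta\omega_c=\omega_c$.

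If this derivation raises the filtration, its leading term preserves the symplectic form of $B_0$. By Euler's formula that term is Hamiltonian. Subtracting Hamiltonian fields, we may thus assume that $\theta$ preserves the filtration. Lemma \ref{rigid} gives $c=0$. So the central fiber has a singularity of type $D$ or $E$, contrary to Lemma \ref{fibers}. $\square$

\section{}
In this section and the next we prove the following statement, which reduces the main theorem to Proposition \ref{rankn}.
\vspace{0.2cm}

$(*)$ {\em There is a connected reductive group of symplectomorphisms of $X$ which has rank $n$, contains $T$, and is normalized by $G$.}
\vspace{0.2cm}

Here we treat case (I). Put $a=a(v)$. By Proposition \ref{DE} there are homogeneous generators with
$$\gr\,\bar A=\bar k[\xi,\eta,\zeta]/(\xi\eta-\zeta^m),\qquad \{\zeta,\xi\}=\xi,\qquad\{\zeta,\eta\}=-\eta,\qquad\deg\zeta=a.$$
The space $\mathfrak{g}=F_aA/k$ is a finite dimensional Lie algebra over $k$. We shall put a connection on it and integrate its flat sections.

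\begin{Lem}\label{borel}
For $f\in F_aA$ and $\lambda\in\Z^r$, there are $N>0$ and $u\in H$ of weight $N\lambda$ such that $D_uf\in F_aA$.
\end{Lem}

{\em Proof}. The field $\{f,\cdot\}$ preserves the filtration. So it lies in the Lie algebra of a connected commutative linear algebraic group of automorphisms of $(Y,\Delta)$. This group acts trivially on $\mathrm{Pic}(Y)$, since $H^1(Y,\mathcal{O}_Y)=0$. Take $0\ne u_0\in R_\lambda$ and a Cartier multiple of the closure of $\dv(u_0)$. By Borel's fixed point theorem, its complete linear system has an invariant member. This gives an element of $\bar H$ whose divisor is tangent to $\{f,\cdot\}$. Let $u$ be the product of its Galois conjugates. Then $D_uf\in A$ by Lemma \ref{tangent}, and $v(D_uf)\ge v(f)$. $\square$
\vspace{0.2cm}

Call $f\in F_aR_0$ {\em flat} if $v(D_uf)\ge0$ for all $u\in H$. The flat elements modulo $\C[t]$ form a Lie algebra $\mathfrak{g}_0$ over $\C$, on which the finite group $G/T$ acts.

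\begin{Lem}\label{g0}
We have $\mathfrak{g}=k\otimes_{\C}\mathfrak{g}_0$. For each $\lambda$, the space $k\otimes_{\C[t]}R_\lambda$ is a union of finite dimensional $k$-subspaces which are stable under $\{f,\cdot\}$ for all flat $f$.
\end{Lem}

{\em Proof}. Let $f\in F_aA$. If $u$ and $u'$ have the same weight, then $D_uf-D_{u'}f=f\langle u/u',f\rangle$ has valuation $\ge0$. By Lemma \ref{borel} there is therefore a unique class $\nabla_\lambda f\in\mathfrak{g}$ such that $v(\nabla_\lambda f-D_uf)\ge0$ for every $u$ of weight $\lambda$. The operators $\nabla_\lambda$ satisfy the Leibniz rule. They commute by \eqref{curv}, since $v(\{\langle u,u'\rangle,f\})\ge0$. By Lemmas \ref{borel} and \ref{vert}, (3), they preserve $F_aR_0/\C[t]$ and lower the least degree of a representative. So they are locally nilpotent there, and Lemma \ref{flat} gives the first assertion.

For the second, fix $u_0$ of weight $\lambda$ and take the subspaces defined by $v(u/u_0)\ge-j$. They are stable because $\{f,u\}=-uD_uf$. $\square$

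\begin{Prop}\label{caseI}
The statement $(*)$ holds in case (I).
\end{Prop}

{\em Proof}. Suppose first that $\mathfrak{g}_0$ is not solvable. It has a Levi subalgebra stable under the finite group $G/T$. Its inverse image in $R_0$ is a central extension, whose derived algebra is a $G$-stable semisimple Lie algebra $\mathfrak{s}\ne0$. By Lemma \ref{g0}, $\mathfrak{s}$ acts locally finitely on $R$. So it integrates to a semisimple group commuting with $T$. Together with $T$ it generates the required group.

Now suppose that $\mathfrak{g}_0$ is solvable. The space $\gr_a\bar A$ is spanned by $\zeta$ and possibly by powers $\xi^i$ and $\eta^j$. If both powers occurred, we would have $1/i+1/j=m$, and $\gr_a\bar A$ would be $\mathfrak{sl}_2$. So at most one occurs. For $f\in F_a\bar A$, let $\gamma(f)$ be the coefficient of $\zeta$ in its image in $\gr_a\bar A$.

If $\gamma(f)=0$, then $\{f,\cdot\}$ is locally nilpotent on $\bar A$. If $\gamma=\gamma(f)\ne0$, a graded Poisson automorphism carries the leading term of $f$ to $\gamma\zeta$. Then $\xi$ and $\eta$ lift to eigenvectors of $\{f,\cdot\}$, since the eigenvalues $\gamma$ and $-\gamma$ do not occur in lower degrees. These lifts and $f$ generate $\bar A$. So $\gamma^{-1}\{f,\cdot\}$ generates an action of the multiplicative group on $S$. Restricting to a general orbit, we see that
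\begin{equation}\label{nolog}
h\in\bar K,\quad\{f,h\}\in\bar k\quad\Longrightarrow\quad\{f,h\}=0.
\end{equation}
Suppose that $u,u'\in\bar H$ have weights $\lambda,\lambda'$ and that $D_uf,D_{u'}f\in\bar k$. Then \eqref{curv} and \eqref{nolog} give
\begin{equation}\label{closedform}
\partial_\lambda(D_{u'}f)=\partial_{\lambda'}(D_uf).
\end{equation}

Let $f$ be flat with $\gamma(f)\ne0$. Such elements exist by Lemma \ref{g0}. By Lemma \ref{borel} there are $u_i\in H$ of weights $Ne_i$ with $D_{u_i}f\in F_0R_0=\C[t]$. Apply \eqref{closedform} to $u_i$ and the eigenvector lifting $\xi$. We get $\gamma(f)\in\C$. Hence $\gamma$ is a nonzero linear form on $\mathfrak{g}_0$. Its kernel consists of the locally nilpotent elements, so it is $G$-stable. We choose $f$ so that it spans a $G$-stable complement.

By \eqref{closedform} there is $g\in\C[t]$ with $N\partial_ig=D_{u_i}f$ for all $i$. Then $z=(f-g)/\gamma(f)$ commutes with the $u_i$. By Lemma \ref{g0}, $\{z,\cdot\}$ is locally finite over $\bar k$ on $\bar k\otimes_{\C[t]}R_\lambda$. A nontrivial Jordan block would give two elements whose ratio contradicts \eqref{nolog}. If $u$ is an eigenvector, then $u^N/\prod u_i^{\lambda_i}$ is an eigenfunction in $\bar K$, so the eigenvalue of $u$ lies in $\frac1N\Z$. Thus $\{z,\cdot\}$ is diagonalizable on $R$ with eigenvalues in $\frac1N\Z$. Since $z\notin\C[t]$, the Hamiltonians $t_1,\dots,t_r,z$ generate a torus of dimension $n$.

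For $\sigma\in G$ we have $\sigma z=\epsilon z+g'$ with $\epsilon\in\C^*$ and $g'\in\C[t]$. The derivation $\{g',\cdot\}$ is a difference of commuting diagonalizable derivations, and it acts on $R_\lambda$ as multiplication by $-\partial_\lambda g'$. So $g'$ has degree at most one in $t$. Hence $G$ normalizes the torus. $\square$

\section{}
In this section we prove $(*)$ in case (II), by determining the $\mathbf{A}^1$-fibration. The fixed point $o$ is used to control its degenerate fibers. We then deduce the theorems of the Introduction.

Let $H_v\subset H$ be the group of those $u$ whose divisor is contained in fibers. All weights occur in $H_v$, because $\kappa[\eta]$ is a principal ideal domain, and its elements of weight $0$ form $\kappa^*$. For $u,u'\in H_v$, the derivation $D_u$ and the function $\langle u,u'\rangle$ are regular on $\Spec\kappa[\eta]$. As $v$ is good, $D_u$ preserves $\kappa$, and $\langle u,u'\rangle\in\kappa$. The bracket vanishes on $\kappa$. So the restrictions of the $D_u$ to $\kappa$ commute and depend only on the weights.

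\begin{Lem}\label{x}
(1) $F_0R_0=\C[t,x]$ for an element $x$ with $x(o)=0$ and $D_ux=0$ for all $u\in H_v$.

(2) For $c\in\C$, no prime factor of $x-c$ is vertical. If $c\ne0$, then $x-c$ is prime in $R$.

(3) If $x=\prod q_j^{l_j}$ is the prime factorization, then all $q_j$ vanish at $o$, and $\gcd(l_j)=1$.
\end{Lem}

{\em Proof}. (1): For $f\in F_0A$, the field $\{f,\cdot\}$ is tangent to all components of fibers. By Lemmas \ref{tangent}, \ref{vert} and \ref{flat}, $F_0R_0=\C[t]\otimes C$, where $C$ is the common kernel of the $D_u$, $u\in H_v$. Since $F_0A=k\otimes C$, the ring $C$ defines a smooth affine curve over $\C$. This curve is dominated by $X$, so it is the affine line.

(2): Let $q$ be a vertical prime over $\pi$, and write $x-c=\pi^mf$ with $\ord_qf=0$. Then $m\,\partial_\lambda\pi/\pi+D_uf/f=0$ for $u\in H_v$ of any weight $\lambda$. Lemma \ref{vert}, (2) gives $m=0$. Next, a factor of $x-c$ of weight $0$ lies in $\kappa\cap R=\C[t,x]$, and so does the complementary factor. Hence it is constant or proportional to $x-c$. If $c\ne0$, no factor vanishes at $o$, so all factors have weight $0$.

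(3): A factor $q_j$ with $q_j(o)\ne0$, or a proper root of $x$, would have weight $0$. This is excluded by the preceding argument. $\square$
\vspace{0.2cm}

The $\kappa$-derivation $\{x,\cdot\}$ of $\kappa[\eta]$ has no zeros, so after scaling $\eta$ it is $\partial/\partial\eta$. Thus $\{x,F_1A\}$ is a nonzero ideal of $k[x]$. Let $P$ be its monic generator, and choose $y\in F_1A$ with $\{x,y\}=P$. Since $\{x,\cdot\}$ is locally nilpotent on $A$ with kernel $k[x]$, we have
$$A[1/P]=k[x,1/P][y].$$

\begin{Prop}\label{P}
We have $P=1$ or $P=x$, and $y$ can be chosen in $R_0$.
\end{Prop}

{\em Proof}. Let $H_P\subset H_v$ consist of those $u$ whose divisor is contained in $\{P=0\}$. All weights occur in it, because $A[1/P]$ is factorial. For $f\in F_1A$, the bracket $\{f,x\}$ is divisible by $P$, so $\{f,\cdot\}$ is tangent to the components of $\{P=0\}$. Hence, for $u\in H_P$, $D_u$ preserves $F_1A$ and $F_1R_0$.

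Now $D_uP=\{x,D_uy\}$ is divisible by $P$ and has smaller degree in $x$. So it vanishes, and $P\in\C[x]$. The ideal $\{x,F_1R_0\}$ of $\C[t,x]$ is stable under all $\partial_i$. It is therefore generated by its intersection with $\C[x]$, and hence by $P$. So we may take $y\in R_0$. Then $\varphi_u:=D_uy$ commutes with $x$ and lies in $\C[t,x]$.

Let $c$ be a root of $P$, and let $q$ be a prime factor of $x-c$ of multiplicity $l$. By Lemma \ref{x} it defines a curve on $\Spec A$. Let $h\in R_0$ satisfy $\ord_q\{x,h\}\ge l$. Then the restriction $\bar h$ of $h$ to $\{q=0\}$ is algebraic over $k$, since otherwise $dx\wedge dh$ would vanish to order exactly $l-1$ along the curve. For $u\in H_P$ of weight $\lambda$, the element $u'=u^l/(x-c)^{\ord_qu}$ is a unit along $q$. So $D_{u'}$ is regular along the curve, and it is tangent to the curve because it kills $x$. This gives
\begin{equation}\label{restr}
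\partial_\lambda\bar h=\Big(D_uh-\frac{\ord_qu}{l}\cdot\frac{\{x,h\}}{x-c}\Big)\Big|_{q=0}.
\end{equation}
For $h=y$ the right hand side is $\varphi_u(t,c)-(\ord_qu/l)P'(c)$. Hence $\bar y\in\C[t]$. If $x-c$ were prime, then $(y-\bar y)/(x-c)$ would lie in $F_1A$, contrary to the choice of $P$. By Lemma \ref{x}, (2) we conclude that $P=x^e$.

Suppose that $e\ge2$. Then $P'(0)=0$, so the restrictions of $y$ to the divisors $\{q_j=0\}$ are polynomials in $t$ with the same derivatives. They all take the value $y(o)$ at $t=0$, so they are equal. Subtracting this polynomial from $y$, we may assume that $m_j:=\ord_{q_j}y>0$ for all $j$. Then \eqref{restr} shows that $x$ divides every $\varphi_u$.

Put $\rho=\min m_j/l_j$. We have $0<\rho<1$, since $x$ does not divide $y$. Choose $N>0$ with $\rho N\in\Z$, and put $h=y^N/x^{\rho N}\in R_0$. Take $j$ with $m_j=\rho l_j$. Then $h$ is a unit along $q_j$, while
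$$\{x,h\}/x=Nhx^{e-1}/y\qquad\mbox{and}\qquad D_uh=Nh\varphi_u/y$$
vanish along $q_j$. By \eqref{restr}, $h$ is a nonzero constant on $\{q_j=0\}$. Thus $h(o)\ne0$, and no $q_i$ divides $h$. So $m_i=\rho l_i$ for all $i$. As $\gcd(l_i)=1$, the number $\rho$ is an integer. This is a contradiction. $\square$

\begin{Prop}\label{caseII}
The statement $(*)$ holds in case (II).
\end{Prop}

{\em Proof}. The finite group $G/T$ preserves $\C[x]$ and the ideal generated by $P$. If $P=x$, it therefore preserves the line $\C x$. If $P=1$, we arrange this by adding a constant to $x$. Put $z=y$ in the first case and $z=xy$ in the second. Then $\{x,z\}=x$ and $A[1/x]=k[x^{\pm1},z]$.

Let $H_x$ consist of those $u\in H$ whose divisor is contained in $\{x=0\}$. Choose $u_i\in H_x$ of weight $e_i$. Then $H_x$ is generated by $k^*$, $x$ and the $u_i$. Multiplying the $u_i$ by elements of $k^*$, we may assume that every irreducible $\pi\in\C[t]$ has a prime factor along which all $u_i$ are units.

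As in the last proof, $D_{u_i}z\in\C[t,x]$. For $\beta=\langle u_i,u_j\rangle\in k(x)$, the formula \eqref{curv} gives
$$x\,\partial\beta/\partial x=\partial_i(D_{u_j}z)-\partial_j(D_{u_i}z)\in\C[t,x].$$
Since $\beta$ is rational, $\beta\in\beta_0+\C[t,x]$ for some $\beta_0\in k$. By our normalization of the $u_i$ and Lemma \ref{vert}, (1), $\beta_0$ has no poles. So $\beta$ is a polynomial, and $\beta=0$ by \eqref{deg}. We can therefore subtract an element of $\C[t,x]$ from $z$ so that $D_{u_i}z=0$ for all $i$.

Now the space
$$\{f\in R_0\mid D_uf\in\C\ \mbox{for all}\ u\in H_x\}=\C z\oplus\textstyle\sum\C t_i\oplus\C[x]$$
is $G$-stable, and so is its subspace $\sum\C t_i\oplus\C[x]$. By complete reducibility, we can add an element of $\C[x]$ to $z$ so that the span of $1,t_1,\dots,t_r,z$ is $G$-stable. We have
$$R\subset k[x^{\pm1},z][u_1^{\pm1},\dots,u_r^{\pm1}],$$
and $\{z,\cdot\}$ acts on the right hand side as $-x\,\partial/\partial x$. So it is diagonalizable on $R$ with integer eigenvalues. Hence $t_1,\dots,t_r,z$ generate an $n$-dimensional torus normalized by $G$. $\square$

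\begin{Thm}\label{main}
Let a reductive group $G$ act effectively on $(\C^{2n},\omega)$. Assume that $G$ has rank $n$, or that its identity component is a torus of dimension $n-1$. Then the action is symplectically linearizable.
\end{Thm}

{\em Proof}. The first case is Proposition \ref{rankn}. In the second case, Propositions \ref{cases}, \ref{caseI} and \ref{caseII} give a group $G_1$ as in $(*)$. The group $GG_1$ is a finite extension of $G_1$, so it is reductive of rank $n$. Apply Proposition \ref{rankn} to it. $\square$

\begin{Thm}\label{four}
Every effective action of a reductive group $G$ of positive dimension on $(\C^4,\omega)$ is symplectically linearizable.
\end{Thm}

{\em Proof}. By Theorem \ref{main} we may assume that the identity component $G^0$ has Lie algebra $\mathfrak{sl}_2$. By \cite{Pa}, every action of a connected semisimple group on $\C^4$ is linear in some polynomial coordinates. So we can identify $X$ with an $SL(2)$-module $V$, on which $\omega$ is an invariant polynomial form. The module is symplectic for the value $\omega_0$ of $\omega$ at $0$, and this leaves three possibilities. Let $\mu:X\to\mathfrak{sl}_2$ be the moment map.

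(1) {\em $V$ is the sum of $\C^2$ and a trivial module.} The orbits have dimension at most $2$, so $\mu$ is not dominant. As $\mu(0)=0$, its values are nilpotent. Apply Theorem \ref{main} to the normalizer $N$ of a maximal torus of $G$. We get Darboux coordinates $z,w,z',w'$ of weights $1,-1,0,0$ in which $N$ is linear. The Hamiltonians of the two root vectors are divisible by $z^2$ and $w^2$, and their product is a constant multiple of $(zw)^2$. So they are quadratic, and $G=G^0N$ acts linearly.

(2) {\em $V=\C^2\oplus\C^2$.} The invariants are generated by the determinant $\delta$, and the fibers of $\delta$ over $\C^*$ are free orbits. Write $\det\mu=Q(\delta)$. Up to a nonzero constant, the Hamiltonian field of this function at $p$ is $\mu(p)\cdot p$. If $Q'$ vanished at a point of $\C^*$, then $\mu$ would vanish on a $3$-dimensional orbit. That orbit would be isotropic, which is impossible. Since $Q(0)=0$, it follows that $Q$ is a monomial. Its lowest term is computed from $\omega_0$ and has degree $2$.

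Thus $\mu/\delta$ has constant nonzero eigenvalues on $\{\delta\ne0\}$. There the flow of a suitable multiple of $\delta$ is $p\mapsto\exp(s\mu(p)/\delta(p))p$, which is an algebraic $\C^*$-action. So the corresponding derivation is diagonalizable on $R[1/\delta]$, and the action extends to $X$. It commutes with $G^0$. It is normalized by $G$, since $G$ preserves $\delta^2$. Hence $G$ lies in a reductive group of rank $2$, and Theorem \ref{main} applies.

(3) {\em $V$ is the space of binary cubics.} Let $\delta$ be the discriminant. By classical invariant theory, the $\C[\delta]$-module of covariants $V\to\mathfrak{sl}_2$ is generated by the Hessian $\mu_0$, which is the moment map of $\omega_0$. The module of covariants $V\to V$ is generated by the identity and the cubic covariant $J$.

So $\mu=g(\delta)\mu_0$. Let $\alpha$ be the invariant linear $1$-form with $d\alpha=\omega_0$. The tangent vectors to the orbits lie in the kernel of $\omega-d(g\alpha)$. General orbits have codimension one, so $\omega=d(g\alpha)$. Then $\omega^2=g(g+2\delta g')\omega_0^2$. As $\omega$ is nondegenerate, $g$ is constant and $\omega=\omega_0$.

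Finally, $G$ is generated by $G^0$ and its centralizer. An element of the centralizer has the form $p\mapsto g_1(\delta)p+g_2(\delta)J(p)$ and preserves $\mu_0$. Evaluating on sums of two cubes gives $g_1^2-c\,\delta g_2^2=1$ with a constant $c\ne0$. By the parity of degrees, $g_2=0$ and $g_1=\pm1$. So $G$ acts linearly. $\square$

\begin{Cor}
All maximal tori of the group of polynomial symplectomorphisms of $\C^4$ are conjugate. If $h$ is a polynomial on $\C^4$ and $\{h,\cdot\}$ is diagonalizable, then $h=c_0+c_1z_1w_1+c_2z_2w_2$ in suitable polynomial Darboux coordinates.
\end{Cor}

{\em Proof}. The first assertion follows from Theorem \ref{four}. The eigenspaces of $\{h,\cdot\}$ grade the Poisson algebra $R$ by a finitely generated subgroup of $\C$. So $h$ is a Hamiltonian for a torus action, and we diagonalize this torus. $\square$

\begin{Rem}{\rm
It is essential that $\omega$ has constant coefficients in some polynomial coordinates. Let $\C^*$ act on $\C^4$ with weights $1,-1,0,0$ on $z,w,x,y$. The form
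$$dz\wedge dw+dx\wedge dy+d(zw)\wedge d(xy)$$
is invariant and symplectic, and it has the holomorphic Darboux coordinates $z$, $w$, $e^{zw}x$, $e^{-zw}y$. But $\langle z,x\rangle$ is a nonzero constant. By \eqref{deg}, the form has no polynomial Darboux coordinates.}
\end{Rem}

Our argument needs the reduction to be a surface, so it does not apply to finite groups on $\C^4$.

\begin{Que}
Is every action of a finite group on $(\C^4,\omega)$ symplectically linearizable?
\end{Que}

\end{document}
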